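# When is representation homology free? A converse to the strong Macdonald theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berest, Ramadoss and Yeung computed the representation homology $\mathrm{HR}_*(X,G)$ of a simply connected space $X$ from its Sullivan model. They gave sufficient conditions for $\mathrm{HR}_*(X,G)^G$ to be a free algebra and for their Drinfeld homomorphism to be an isomorphism, and they asked for a characterization. We answer both questions completely, for each connected reductive group separately. Their conditions are necessary for the Drinfeld homomorphism. For freeness there is exactly one further family. As a complement, we extend their Sullivan-model formula to spaces that are not simply connected.

## 1. Introduction

Let $X$ be a simply connected space of finite rational type with Sullivan model $A_X$. Let $G$ be a connected complex reductive group with Lie algebra $\mathfrak g$ and exponents $m_1,\dots,m_l$. An algebra is called *free* if it is free graded-commutative.

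### Known results

The paper [BRY] has two main theorems. The first, [BRY, Theorem 1.1], states that
$$\mathrm{HR}_*(X,G)\cong H^{-*}(\mathfrak g\otimes\bar A_X),\qquad \mathcal H(X,G):=\mathrm{HR}_*(X,G)^G\cong H^{-*}(\mathfrak g\otimes A_X,\mathfrak g).\tag{1.1}$$
The second concerns the Drinfeld homomorphism
$$\mathrm{Sym}\Big(\bigoplus_{i=1}^l\overline H^{S^1,(m_i)}_*(\mathscr LX;\mathbb C)\Big)\longrightarrow\mathcal H(X,G).\tag{1.2}$$
By [BRY, Theorem 1.2], this is an isomorphism if $H^*(X;\mathbb Q)$ is generated by one element, or is free on one even and one odd element. It is also an isomorphism if $G$ is a torus [BRY, Theorem 4.4]. Theorem 1.2 there rests on the strong Macdonald conjecture of Feigin and Hanlon, proved by Fishel, Grojnowski and Teleman [FGT]; see also [BFPRW].

Questions 2 and 3 of [BRY] ask when $\mathcal H(X,G)$ is free and when (1.2) is an isomorphism. The authors write that a complete answer to the first question "seems to be out of reach" [BRY, §4.3].

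The negative results I know of concern particular algebras. Teleman [Te] showed that Loday's algebraic version of (1.2) is not an isomorphism for $\mathfrak{sl}_2[x,y]$. Chang [Ch] records failures of surjectivity for the free algebra on two even and three odd variables. Khan [Kh] computed $H^*(\mathfrak{sl}_2[z,w]/(w^2),\mathfrak{sl}_2)$, which is not free.

### New results

**Theorem A.** *The algebra $\mathcal H(X,G)$ is free if and only if one of the following holds.*

1. *$G$ is a torus.*
2. *$\dim\pi_{\rm even}(X)\otimes\mathbb Q\le1$ and $\dim\pi_{\rm odd}(X)\otimes\mathbb Q\le1$. Equivalently, $H^*(X;\mathbb Q)$ is one of $\mathbb Q$, $\mathbb Q[z]$, $\mathbb Q[z]/(z^{r+1})$, $\Lambda(s)$, $\mathbb Q[z]\otimes\Lambda(s)$, with $z$ even and $s$ odd.*
3. *$X$ is rationally a wedge of two odd-dimensional spheres, and every simple factor of $\mathfrak g$ is $\mathfrak{sl}_2$.*

*The Drinfeld homomorphism (1.2) is an isomorphism if and only if (1) or (2) holds.*

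In particular, if (1.2) is an isomorphism for one nonabelian $G$, it is an isomorphism for all $G$. The proof also gives a converse to the strong Macdonald theorem.

**Corollary.** *Let $C=\bigoplus_{n\ge0}C_n$ be a graded, ordinary commutative algebra with $C_0=\mathbb C$ and $\dim C_n<\infty$. Let $\mathfrak g$ be reductive and nonabelian. Then $H^*(\mathfrak g\otimes C,\mathfrak g)$, taken as the direct sum of its weight spaces, is free if and only if $C\cong\mathbb C[z]$ or $C\cong\mathbb C[z]/(z^n)$.*

We also remove simple connectivity from the first formula in (1.1).

**Theorem B.** *Let $X$ be any connected pointed CW complex with finitely many cells in each dimension. Let $G$ be any affine algebraic group over a field $\mathbf k$ of characteristic zero. Write $\widehat{\mathrm{HR}}_*$ for the degreewise completion at the trivial representation. Then, as graded algebras,*
$$\widehat{\mathrm{HR}}_*(X,G)\cong H^{-*}(\mathfrak g\otimes\bar A_X;\mathbf k),$$
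*where Chevalley–Eilenberg cochains are the full dual of chains.*

This is a Sullivan-model analogue of [BRY, Conjecture 1]. Its statement is the one predicted by deformation theory [GM, Kap, Pr], and §7 gives a short direct proof. The principal new result is Theorem A, which is independent of §7.

To prove Theorem A, we examine the three lowest generators of the minimal model. In each case we find an obstruction to freeness that higher generators cannot remove.

## 2. Preliminaries

### Models

Let $L$ be a dg Lie algebra that is free on a positively graded space $U$ of finite type. Put
$$R(L,\mathfrak g)=\mathrm{Sym}(\mathfrak g^*\otimes U).$$
Its differential $\partial$ is the one making the tautological map $L\to\mathfrak g\otimes R(L,\mathfrak g)$ a dg Lie map. We denote an element of $L$ and its image by the same letter. Thus each free generator is an even or odd $\mathfrak g$-valued variable.

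This construction preserves quasi-isomorphisms between such $L$. If $L$ models $X$, it computes $\mathrm{HR}_*(X,G)$ equivariantly [BRY, §2 and Theorem 3.1].

Let $A$ be a commutative cochain algebra of finite type with $A^0=\mathbb C$ and $A^1=0$. Quillen's Lie algebra $L_A$ is free on the dual of $\bar A$, with degrees lowered by one, so *parities are reversed*. Its differential is dual to the differential and product of $A$. We have $R(L_A,\mathfrak g)=C^{-*}(\mathfrak g\otimes\bar A)$.

From here through §5, we use the following notation.

- $\mathfrak g$ is simple and $G$ is its adjoint group. The Killing form is $\kappa$, and $T,\mathfrak h,W$ are a maximal torus, its Lie algebra and the Weyl group.
- $I=\mathbb C[\mathfrak g]^G=\mathbb C[p_1,\dots,p_l]$, with $\deg p_i=d_i$.
- $A=(\Lambda V,d)$ is a minimal Sullivan algebra over $\mathbb C$, with $V=V^{\ge2}$ of finite type.
- $L=L_A$ unless stated otherwise, $R=R(L,\mathfrak g)$, and $\mathcal H=H(R^G)$.

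A basis of $V$ gives a monomial basis of $\bar A$, and hence dual generators of $L_A$. The generators dual to the basis of $V$ are cycles. They give a basis of $H(L_A)$, whose bracket is dual to the quadratic part of $d$ [FHT].

### Free algebras

Call homogeneous elements of a connected graded algebra *independent* if they are linearly independent modulo decomposables. In a free algebra of finite type, independent elements extend to a set of free generators.

We also use two elementary facts about a free algebra $H$, which may be only $\mathbb Z/2$-graded.

**(F1)** If $E_1,\dots,E_r$ are distinct odd free generators and $E_ih=0$ for all $i$, then $h\in E_1\cdots E_rH$.

**(F2)** The quotient $H_{\rm red}=H/(H_{\rm odd})$ is the polynomial ring on the even generators. Hence an even nilpotent element is a sum of products of two odd elements.

### Frames

Call homogeneous elements $a_1,\dots,a_r\in L$ a *frame* if they are cycles in $\mathfrak g\otimes R$ and some dg Lie map sends them to a basis of an abelian Lie algebra with zero differential. There are two sources of frames:

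- generators of $L_A$ dual to closed basis elements of $V$;
- distinct generators of a minimal $L$ that are cycles in $\mathfrak g\otimes R$.

Applying the map to the abelian Lie algebra and restricting to $\mathfrak h$ gives a homomorphism
$$\mathrm{res}:\mathcal H\to\mathrm{Sym}\big(\mathfrak h^*\otimes\langle a_1,\dots,a_r\rangle\big)^W.$$

**Lemma 2.1.** *Each of the following families is independent in $\mathcal H$.*

*(a) For any frame, the classes $\kappa(a_i,a_j)$ with $i\le j$, omitting $i=j$ when $a_i$ is odd.*

*(b) For a frame $(x,y)$ with $x$ odd and $y$ even, the classes $p_i(y)$ and $\kappa(\nabla p_i(y),x)$.*

*(c) For a frame $(y,y')$ of even elements, the polarizations $p_{ij}$ defined by $p_i(y+ty')=\sum_{j=0}^{d_i}p_{ij}t^j$.*

*Proof.* It suffices to check independence after applying res.

(a) These quadratic forms are linearly independent. Since $(\mathfrak h^*)^W=0$, decomposable invariants have polynomial degree at least 4.

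(b) These elements freely generate $(\mathrm{Sym}\,\mathfrak h^*\otimes\Lambda\mathfrak h^*)^W$ by Solomon's theorem [So].

(c) The polarizations define a $GL_2$-map from $\bigoplus_i\mathrm{Sym}^{d_i}\mathbb C^2$ to the indecomposables of $\mathbb C[\mathfrak h^2]^W$. A nonzero kernel would contain a highest weight vector. Then a nontrivial combination of the $p_i(y)$ would be decomposable. Setting $y'=0$ contradicts Chevalley's theorem. ∎

### Specialization

Let $\eta\in\mathfrak g$ be regular, with centralizer $G_\eta$. We use two theorems of Kostant [Ko].

**(K1)** For a finite-dimensional $G$-module $M$, the $I$-module $(\mathbb C[\mathfrak g]\otimes M)^G$ is free. Evaluation at $\eta$ takes an $I$-basis to a basis of $M^{G_\eta}$.

**(K2)** The gradients $\nabla p_i(\eta)$ form a basis of $\mathfrak g_\eta$.

Let $y$ be an even free generator of $L$ with $\partial y=0$. Substituting $y=\eta$ in $R$ gives a $\mathbb Z/2$-graded dg algebra $R_\eta$.

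**Lemma 2.2.** *We have $R_\eta^{G_\eta}=R^G/(p_i(y)-p_i(\eta))$. If $\mathcal H$ is free and the $p_i(y)$ are among its free generators, then $H(R_\eta^{G_\eta})$ is free on the remaining generators.*

*Proof.* Write $R=\mathbb C[\mathfrak g]\otimes R'$, where $R'$ is a sum of finite-dimensional $G$-modules. By (K1), the first assertion holds and $R^G$ is free over $I$. Under the additional hypothesis, the cycles $p_i(y)-p_i(\eta)$ form a regular sequence on both $R^G$ and $\mathcal H$. The long exact sequences then show that homology commutes with taking the quotient by them. ∎

### Identities in $\mathfrak{sl}_2$

Identify $\mathfrak{sl}_2$ with $\mathbb C^3$, with the cross product as bracket and the dot product as invariant form. Let $x$ be an odd vector, let $a,b,c$ be even vectors, and let $u$ have either parity. Expanding in coordinates gives
$$(x\cdot a)(x\cdot u)=\tfrac12[x,x]\cdot[a,u],\tag{2.1}$$
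$$(x\cdot a)([x,x]\cdot b)=\tfrac13(a\cdot b)\,(x\cdot[x,x]),\tag{2.2}$$
$$[a,[b,c]]=(a\cdot c)b-(a\cdot b)c.\tag{2.3}$$
Classically, $\mathbb C[\mathfrak{sl}_2^2]^{SL_2}$ is the polynomial ring on the three dot products.

## 3. Three obstructions

**Proposition 3.1.** *If there is a frame of two odd elements $x,x'$, then $\mathcal H$ is not free. This applies when $V$ contains two linearly independent even cocycles.*

*Proof.* The class $\kappa(x,x')$ is even and nilpotent. It is indecomposable by Lemma 2.1(a). In a free algebra this contradicts (F2). ∎

The relation $X^2=0$ in [Kh] is an instance of this nilpotence.

**Proposition 3.2.** *Suppose a basis of $V$ contains an even $z$ and odd $s,t$ with*
$$dz=ds=0,\qquad dt=z^{r+1}\quad(r\ge1),$$
*and all other basis elements have degree at least $|t|$. Then $\mathcal H$ is not free.*

*Proof.* Let $Q=\mathbb C[z]/(z^{r+1})$. Sending all generators except $z$ to zero defines a dg map $A\to Q$, because $Q$ vanishes above degree $|t|$. The composite $\Lambda(z,t)\to A\to Q$ is a quasi-isomorphism. Hence $\mathcal H_Q=H(R(L_Q,\mathfrak g)^G)$ is a retract of $\mathcal H$.

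By [FGT, Theorem A], $\mathcal H_Q$ is an exterior algebra with $r$ generators of polynomial degree $2m_i+1$ for each $i$. Call these $\xi_1,\dots,\xi_{rl}$. Their product has polynomial degree $r\sum_i(2m_i+1)=r\dim\mathfrak g$. This is the top degree of the exterior algebra $R(L_Q,\mathfrak g)$.

Let $x,y$ be dual to $z,s$, and put $E=\kappa(x,y)$. The components of $x$ come from $R(L_Q,\mathfrak g)$, so
$$\xi_1\cdots\xi_{rl}E=0.$$

These odd classes are nevertheless independent. Suppose $cE+\sum c_i\xi_i$ is decomposable. Under res for the frame $(x,y)$, the $\xi_i$ do not involve $y$. Taking the part bilinear in $x$ and $y$ gives $c=0$. The retraction then gives $c_i=0$.

In a free algebra, a product of independent odd classes is nonzero. ∎

**Proposition 3.3.** *If $\operatorname{rank}\mathfrak g\ge2$ and $V$ contains two linearly independent odd cocycles, then $\mathcal H$ is not free.*

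*Proof.* Suppose $\mathcal H$ is free, and let $(y,y')$ be the dual frame. Applying res and setting $y'=0$ gives a retraction $\epsilon:\mathcal H\to I$.

By Lemma 2.1(c), we can write $\mathcal H_{\rm red}=I[Z]$, where the set of variables $Z$ contains all $p_{ij}$ with $j\ge1$. Subtracting from each variable its image under $\epsilon$, we may assume $\epsilon(Z)=0$. Substitution of $(y,y')$ gives an $I$-algebra map $\mathbb C[\mathfrak g^2]^G\to I[Z]$. It sends invariants of positive degree in $y'$ into the ideal $(Z)$.

Let $K=\mathbb C(\mathfrak h)$. Apply (K1) at regular points of $\mathfrak h$, in each degree in $y'$. It shows that restricting $y$ to $\mathfrak h$ gives an isomorphism
$$K\otimes_I\mathbb C[\mathfrak g^2]^G\cong K\otimes\mathbb C[\mathfrak g]^T.$$
This is $W$-equivariant, with $W$ acting through $K$ on the left and diagonally on the right. We obtain a $W$-equivariant $K$-algebra map
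$$\varphi:K\otimes\mathbb C[\mathfrak g]^T\to K[Z].$$
It sends homogeneous polynomials of positive degree into the $W$-stable ideal $\mathfrak n=(Z)$.

We claim that every $T$-invariant cubic monomial $f$ maps into $\mathfrak n^2$. If $f$ contains a Cartan coordinate, it is a product of two $T$-invariants of positive degree, and the claim is clear.

Otherwise $f=t_\alpha t_\beta t_\gamma$ in root coordinates, with $\alpha+\beta+\gamma=0$. Put $f^-=t_{-\alpha}t_{-\beta}t_{-\gamma}$. Then
$$\varphi(f)\varphi(f^-)=\varphi(t_\alpha t_{-\alpha})\,\varphi(t_\beta t_{-\beta})\,\varphi(t_\gamma t_{-\gamma})\in\mathfrak n^3.$$
So the linear parts of $\varphi(f)$ and $\varphi(f^-)$ have product zero, and one of them vanishes.

Two of the three roots have equal length, say $\beta$ and $\gamma$. The reflection $s_\alpha$ negates $\beta+\gamma$ and fixes $\beta-\gamma$. It therefore sends $(\alpha,\beta,\gamma)$ to $(-\alpha,-\gamma,-\beta)$, and sends $f$ to a nonzero multiple of $f^-$. By equivariance both linear parts vanish, proving the claim.

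Since the rank is at least 2, some $d_i$ is at least 3. The invariant $p_{i3}$ is cubic in $y'$, so its image lies in $\mathfrak n^2$. But its image is one of the variables in $Z$, a contradiction. ∎

## 4. The obstruction from $dw=z^ks$

**Proposition 4.1.** *Suppose a basis of $V$ contains an even $z$, an odd $s$ and an element $w$ with*
$$dz=ds=0,\qquad dw=z^ks\quad(k\ge1).$$
*If $k\ge2$, assume also that $z,s$ span $V^{<|w|}$. Then $\mathcal H$ is not free.*

*Proof.* Suppose $\mathcal H$ is free. In a specialization we construct an even nilpotent class that violates (F2).

**Step 1: two small models.** Put $P=\Lambda(z,s)\subset B=\Lambda(z,s,w)\subset A$. The Lie algebra $L_B$ has odd generators $x_{ij}$ dual to $z^iw^j\ne1$ and even generators $y_{ij}$ dual to $z^iw^js$. Set $\mathbf x=\sum x_{ij}z^iw^j$ and $\mathbf y=\sum y_{ij}z^iw^j$. After normalizing the signs of the generators,
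$$\partial\mathbf x=\tfrac12[\mathbf x,\mathbf x],\qquad\partial\mathbf y=[\mathbf x,\mathbf y]-z^k\frac{d\mathbf x}{dw}.\tag{4.1}$$
Write $x_i=x_{i0}$, $y_i=y_{i0}$ and $u=x_{01}$, and abbreviate $x=x_1$, $y=y_0$. The projection $L_B\to L_P$ kills the generators with $j>0$, including $u$.

Use the same letters for the generators of $L_A$ dual to the same monomials. Then $x,y,u$ are cycles, and $(x,y)$ is a frame.

If $k\ge2$, the differential of $A$ vanishes below degree $|w|$, and $|z^2|,|zs|\le|w|$. Hence in $L_A$
$$\partial x_2=\tfrac12[x,x],\qquad\partial y_1=[x,y].\tag{4.2}$$
If $k=1$, we redefine $u\in L_A$ to be $[x,y]-\partial y_1$. By (4.1), this is still a cycle lifting $u\in L_B$.

**Step 2: specialization.** Choose a root $\alpha$, its subalgebra $\mathfrak s\cong\mathfrak{sl}_2$, and a root vector $e\in\mathfrak g_\alpha$. Choose $\sigma\in\ker\alpha\subset\mathfrak h$ on which no root other than $\pm\alpha$ vanishes. Then $\eta=\sigma+e$ is regular.

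Write $\mathfrak g=\mathfrak s\oplus\ker\alpha\oplus\mathfrak p$, where $\mathfrak p$ is the sum of the other root spaces. We denote components by superscripts. The group $G_\eta$ preserves this decomposition and fixes $e$. The operator $\operatorname{ad}\eta$ is invertible on $\mathfrak p$.

Put $\mathcal A=R_\eta^{G_\eta}$. By Lemmas 2.1(b) and 2.2, $H(\mathcal A)$ is free, with the classes $\kappa(\nabla p_i(\eta),x)$ among its generators. Since $e\in\mathfrak g_\eta$, (K2) shows that
$$E=x^{\mathfrak s}\cdot e$$
can be taken as one of its odd free generators.

**Step 3: a nilpotent class.** Consider the even cycle $q=x^{\mathfrak s}\cdot u^{\mathfrak s}\in\mathcal A$. We first find an even nilpotent $n\in\mathcal A$ with $\partial n=Eq$.

If $k\ge2$, put
$$b=-(\operatorname{ad}\eta)^{-1}y_1^{\mathfrak p},\qquad\tilde x=x_2^{\mathfrak s}-\tfrac12[b,x^{\mathfrak p}]^{\mathfrak s},\qquad n=\tilde x\cdot[e,u^{\mathfrak s}].$$
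By (4.2), $\partial b=x^{\mathfrak p}$ and $\partial\tilde x=\frac12[x^{\mathfrak s},x^{\mathfrak s}]$. So $\partial n=Eq$ by (2.1).

If $k=1$, then $q=[x^{\mathfrak s},x^{\mathfrak s}]\cdot e+\partial(x^{\mathfrak s}\cdot y_1^{\mathfrak s})$. The first summand is killed by $E$, by (2.2) and $e\cdot e=0$. So we take
$$n=-E\,(x^{\mathfrak s}\cdot y_1^{\mathfrak s}).$$

In both cases $n$ lies in the ideal of $R_\eta$ generated by odd elements, so it is nilpotent.

Since $Eq$ is a boundary, (F1) gives an odd cycle $\rho$ and an odd element $c$ of $\mathcal A$ with
$$q=E\rho+\partial c.\tag{4.3}$$
Then $\omega=Ec+n$ is an even nilpotent cycle. By (F2),
$$[\omega]\text{ is a sum of products of two odd classes of }H(\mathcal A).\tag{4.4}$$

**Step 4: restriction to $\mathfrak s$.** Put $S_0=y_0\cdot y_0$, and define
$$\mathcal B=R(L_B,\mathfrak s)^{\mathfrak s}/(S_0),\qquad\mathcal C=R(L_P,\mathfrak s)^{\mathfrak s}/(S_0).$$
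Project to $L_B$, set $y_0=\sigma+e$, and restrict all other variables to $\mathfrak s$. This gives a map $R_\eta\to R(L_B,\mathfrak s)_e$. It commutes with $\partial$, because $y_0$ occurs in differentials only inside brackets and $[\sigma,\mathfrak s]=0$. It is equivariant for $\exp(\mathbb Ce)$, the centralizer of $e$ in $PGL_2$.

By the first assertion of Lemma 2.2 for $\mathfrak s$, we get dg algebra maps
$$\mathcal A\to\mathcal B\to\mathcal C.$$
We keep the same letters for images. In $\mathcal B$ we have $E=x_1\cdot y_0$ and $q=x_1\cdot u$. In $\mathcal C$ we have $q=0$, and
$$n=0\quad(k\ge2),\qquad n=-E\,(x_1\cdot y_1)\quad(k=1).\tag{4.5}$$

As algebras, $\mathcal B$ and $\mathcal C$ are graded by polynomial degree. They have no linear part. The nonzero dot products of generators, other than $S_0$, form a basis of the quadratic part. Let $\phi$ be the coefficient of $x_1\cdot y_k$, on either algebra. Let $\psi$ be the coefficient of $x_1\cdot u$ on $\mathcal B$.

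In the linear part of (4.1), $x_1$ never occurs, and $u$ occurs only in $\partial y_k=-u+\cdots$. Therefore $\psi\circ\partial=\phi$ on $\mathcal B$. Together with (4.3), this gives
$$\phi=0\text{ on cycles of }\mathcal B,\qquad\phi(c)=\psi(q-E\rho)=1.\tag{4.6}$$

**Step 5: the contradiction.** By [FGT, Theorem B], the homology of $R(L_P,\mathfrak s)^{\mathfrak s}$ is free on the classes
$$S_j=\sum_{i=0}^jy_i\cdot y_{j-i}\quad(j\ge0),\qquad E_j=\sum_{i=1}^ji\,x_i\cdot y_{j-i}\quad(j\ge1).$$
By Lemma 2.2, $H(\mathcal C)$ is free on the $S_j$ and $E_j$ with $j\ge1$. Note that $E_1=E$.

The functional $\phi$ kills boundaries in $\mathcal C$, since these have polynomial degree at least 3. On $H(\mathcal C)$ it is the coefficient of $E_{k+1}$. Let $\Phi$ be the coefficient of the monomial $E_1E_{k+1}$ on $H(\mathcal C)$.

By (4.6), an odd class coming from $\mathcal A$ has no linear term $E_{k+1}$. So $\Phi$ vanishes on a product of two such classes, and (4.4) gives
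$$\Phi(\omega)=0.\tag{4.7}$$

Now we compute $\Phi(\omega)$ directly. In $\mathcal C$, equation (4.3) reads $\partial c=-E_1\rho$. By (F1), we can write $\rho=E_1\rho_1+\partial\rho_2$. Then $\zeta=c-E_1\rho_2$ is a cycle, and $\phi(\zeta)=\phi(c)=1$. Since $\omega=E_1\zeta+n$, we get
$$\Phi(\omega)=1+\Phi(n).$$
For $k\ge2$ this equals 1 by (4.5), contradicting (4.7).

For $k=1$, consider
$$f=E_1\,(x_2\cdot y_0)-\tfrac13S_0\,(x_1\cdot x_2)\in R(L_P,\mathfrak s)^{\mathfrak s}.$$
It is a cycle by (2.2). Its monomials have two $x$'s, two $y$'s and index sum 3. The only monomial in the $S_j,E_j$ of this type is $E_1E_2$, so $[f]$ is a multiple of $E_1E_2$.

Restriction of all variables to a Cartan line kills boundaries. It sends $f$ to $\frac23x_1x_2y_0^2$ and $E_1E_2$ to $2x_1x_2y_0^2$. Thus $[f]=\frac13E_1E_2$.

By (4.5), $n=-E_1E_2+2f$ in $\mathcal C$. Hence $\Phi(n)=-\frac13$ and $\Phi(\omega)=\frac23$, again contradicting (4.7). ∎

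## 5. Two odd cocycles when $\mathfrak g=\mathfrak{sl}_2$

Let $v_1,v_2,\dots$ be a homogeneous basis of $V$ in order of nondecreasing degree.

**Proposition 5.1.** *Let $\mathfrak g=\mathfrak{sl}_2$, and suppose $v_1,v_2$ are odd. If $\mathcal H$ is free, then $H^*(\bar A)$ is spanned by $v_1,v_2$.*

*Proof.* Both $v_1$ and $v_2$ are closed by minimality. Take $L$ to be the minimal Lie model, whose generators are dual to a basis of $H^*(\bar A)$. Its two lowest generators $y,y'$ are even cycles, with $|y|\le|y'|$. By Lemma 2.1(a), the ring
$$J=\mathbb C[y\cdot y,\ y\cdot y',\ y'\cdot y']$$
embeds in $\mathcal H$. We make two observations.

*(i) If a generator $v$ has $\partial v$ in the Lie algebra generated by $y,y'$, then $v$ is a cycle in $\mathfrak g\otimes R$.*

For $\xi\in\{y,y',[y,y']\}$, the element $\xi\cdot\partial v\in J$ is a boundary, hence zero. These three vectors are a basis of $\mathfrak g$ for generic $(y,y')$, which proves (i).

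*(ii) There is no frame $(y,y',y'')$ of three even elements.*

The six dot products would be variables of the polynomial ring $\mathcal H_{\rm red}$. Their Gram determinant is a cubic in these variables, so it is not a square. But it equals $(y\cdot[y',y''])^2$.

Suppose $L$ has further generators, and let $x$ be one of lowest degree. By (i) and (ii), $x$ is odd and $(y,y',x)$ is a frame. Note that $|x|>|y'|$, and that $R$ has no odd elements of degree less than $|x|$. Put
$$E=x\cdot y,\quad E'=x\cdot y',\quad D=x\cdot[y,y'],$$
$$\tau=x\cdot[x,x],\quad q=[x,x]\cdot y,\quad q'=[x,x]\cdot y'.$$
The classes $E,E'$ and the three generators of $J$ are independent. We apply (F1) to $E,E'$ three times.

- We have $E\tau=E'\tau=0$, since $x$ has only three components. So $\tau\in EE'\mathcal H$. The cofactor would have odd degree less than $|x|$, so $\tau=0$ in $\mathcal H$.
- By (2.2), $E$ and $E'$ now annihilate $q$ and $q'$. These have degree less than $|EE'|$, so $q=q'=0$ in $\mathcal H$.
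- By (2.1) and (2.3), $ED$ and $E'D$ lie in $Jq+Jq'$, so they vanish in $\mathcal H$. Since $|D|<|EE'|$, we get $D=0$ in $\mathcal H$.

Thus $D=\partial\Theta$ for some $\Theta\in R^G$, although $D\ne0$ in $R$. Every monomial of $\Theta$ has at least two factors, each of degree at least $|y|$. So $\Theta$ involves only generators of degree at most $|x|+|y'|+1$. Since $y,y',x$ are cycles, there is a fourth generator. A lowest one, $v$, satisfies
$$|v|-1\le|x|+|y'|<2|x|.$$
Hence $\partial v$ involves only $y,y',x$, and is at most linear in $x$.

If $v$ is odd, then $\partial v$ does not involve $x$, by parity. By (i), $(x,v)$ is a frame, contradicting Proposition 3.1.

If $v$ is even, the degree bound gives $\partial v=Mx$ with
$$M=\lambda\operatorname{ad}y'+\mu(\operatorname{ad}y)^m,\qquad m\ge1.$$
By (ii), $(\lambda,\mu)\ne(0,0)$. For $\xi\in\{y,y',[y,y']\}$, identity (2.3) lets us write
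$$M^{\mathsf T}\xi=f_\xi\,y+f'_\xi\,y'+f''_\xi\,[y,y']$$
with coefficients in $J$. Since $\xi\cdot Mx=\partial(\xi\cdot v)$ and $D=0$ in $\mathcal H$, we have $f_\xi E+f'_\xi E'=0$ in $\mathcal H$. Freeness forces $f_\xi=f'_\xi=0$ for all three $\xi$.

So $M$ has rank at most 1 for generic $(y,y')$, hence for all $(y,y')$. This is false: taking one of $y,y'$ zero and the other nonzero semisimple gives rank 2 for at least one of the two choices. ∎

**Proposition 5.2.** *Let $\mathfrak g=\mathfrak{sl}_2$. Suppose $\{v_1,v_2\}=\{z,s\}$ and $v_3=s'$ are all closed, with $z$ even and $s,s'$ odd. Then $\mathcal H$ is not free.*

*Proof.* Let $(x,y,y')$ be the dual frame in $L_A$. If $[x,y]$ is a boundary, then so is
$$[x,y]\cdot[y,y']=(y\cdot y')(x\cdot y)-(y\cdot y)(x\cdot y').$$
This is a relation among independent classes, so $\mathcal H$ is not free.

Otherwise some $w\in V$ of degree $|z|+|s|-1$ has $dw\ne0$. Every generator other than $z,s$ has degree at least $|s|$ and greater than $|z|$. Hence every decomposable monomial of degree $|z|+|s|$ is $z$ times a generator of degree $|s|$. Thus $dw=z\tilde s$ with $0\ne\tilde s\in V^{|s|}$. From $d^2w=0$ we get $d\tilde s=0$. Proposition 4.1 with $k=1$ applies. ∎

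## 6. Proof of Theorem A and the Corollary

**Reduction to simple $\mathfrak g$.** Since $G$ is connected, $\mathcal H(X,G)$ is the tensor product of the corresponding algebras for the centre and the simple factors of $\mathfrak g$. The factor for the centre is free.

A tensor product of connected graded algebras of finite type is free if and only if each factor is free. Indeed, minimal generators of a factor remain independent in the product.

**Necessity.** Let $\mathfrak g$ be simple and $\mathcal H$ free. Suppose $\dim V^{\rm even}\ge2$ or $\dim V^{\rm odd}\ge2$. We show that $\mathfrak g=\mathfrak{sl}_2$ and that $H^*(\bar A)$ is spanned by two odd classes.

Suppose first that $v_1,v_2$ have the same parity. Then both are closed. They are odd by Proposition 3.1, and $\mathfrak g=\mathfrak{sl}_2$ by Proposition 3.3. Proposition 5.1 gives the conclusion.

It remains to exclude $\{v_1,v_2\}=\{z,s\}$ with $z$ even and $s$ odd. Here $dz=0$, and after scaling, $ds=0$ or $ds=z^{r+1}$. A third generator $v=v_3$ exists. After scaling, $dv$ is zero or a monomial in $z,s$. The possibilities are as follows.

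| $v$ | Differentials | Excluded by |
|---|---|---|
| even | $dv=0$ | Proposition 3.1 |
| even | $dv=z^ks$, which forces $ds=0$ | Proposition 4.1 |
| odd | $ds=0$, $dv=z^k$ | Proposition 3.2 |
| odd | $ds=dv=0$ | Propositions 3.3 and 5.2 |
| odd | $ds=z^{r+1}$ | Proposition 3.2 |

In the last row we first make $v$ closed. If $dv=z^k$, then $k\ge r+1$ because $|v|\ge|s|$, and we replace $v$ by $v-z^{k-r-1}s$. Proposition 3.2 then applies with $(v,s)$ in the roles of $(s,t)$.

Finally, suppose the reduced cohomology of $X$ is spanned by two odd classes. Its minimal Lie model is then evenly graded, so its differential is zero. Thus $X$ is rationally a wedge of two odd spheres. This proves that freeness implies (1), (2) or (3).

**Sufficiency.** The two forms of (2) are equivalent, since both say that the minimal model is $\mathbb Q$, $\Lambda(z)$, $\Lambda(s)$, or $\Lambda(z,s)$ with $ds\in\{0,z^{r+1}\}$. In cases (1) and (2), the map (1.2) is an isomorphism by [BRY], so $\mathcal H(X,G)$ is free. In case (3), each simple factor contributes the polynomial ring $\mathbb C[\mathfrak{sl}_2^2]^{SL_2}$.

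**The Drinfeld homomorphism.** If (1.2) is an isomorphism, its target is free. So it only remains to exclude case (3) with $G$ nonabelian.

In that case the target is finitely generated. Let $L$ be the free Lie algebra on the even generators $y,y'$. By [BRY, §4.1], the generating space of the source contains
$$\overline H_*^{S^1,(1)}(\mathscr LX;\mathbb C)=\mathrm{Sym}^2L/[L,\mathrm{Sym}^2L].$$
The squares of the elements $(\operatorname{ad}y)^my'$ have distinct degrees. They are nonzero in this quotient, as evaluation of the Killing form at a generic pair in $\mathfrak{sl}_2$ shows. So the source is not finitely generated. This proves Theorem A. ∎

**Proof of the Corollary.** Place $C_n$ in cohomological degree $2n$. This regrades $H^*(\mathfrak g\otimes C,\mathfrak g)$ without changing parities. The necessity argument was given for arbitrary complex minimal algebras, so it applies to the minimal model of $C$. Since $C$ is evenly graded, only $\mathbb C[z]$ and $\mathbb C[z]/(z^n)$ remain. For these the cohomology is free by case (2) of Theorem A. ∎

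## 7. Proof of Theorem B

By [Kan], $X$ has a semi-free simplicial group model $\Gamma_\bullet$ with each $\Gamma_n$ finitely generated. Put $O_n=\mathbf k[\mathrm{Hom}(\Gamma_n,G)]$, so that $\mathrm{HR}_*(X,G)=\pi_*O$. Let $\hat O_n$ be the completion of $O_n$ at the trivial representation.

**Step 1: reduction to free groups.** For a pointed connected space $Y$ with finite Betti numbers, let
$$F(Y)=C^{-*}(\mathfrak g\otimes\bar A_{PL}(Y)).$$
It is the inverse limit of the algebras $F^{(p)}(Y)$ dual to chains of word length at most $p$. The $p$-th graded piece is naturally quasi-isomorphic to $\mathrm{Sym}^p(\mathfrak g^*\otimes\tilde C_{*+1}(Y))$.

It follows that each $H_iF^{(p)}(Y)$ is finite-dimensional, and that $H_iF(Y)=\varprojlim_p H_iF^{(p)}(Y)$. The same filtration shows that these algebras are homotopy invariant and can be computed from any Sullivan model.

We have $X\simeq\operatorname{hocolim}_nB\Gamma_n$. Reduced chains commute with this homotopy colimit. So does $\mathrm{Sym}^p$, by the Eilenberg–Zilber theorem. Simplicial homotopy colimits of commutative dg algebras are computed on underlying complexes. Hence, as algebras,
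$$F^{(p)}(X)\simeq\operatorname{hocolim}_nF^{(p)}(B\Gamma_n).$$

Each $B\Gamma_n$ is equivalent to a finite wedge of circles. So $F^{(p)}(B\Gamma_n)$ has homology only in degree zero, where it is a finite-dimensional algebra $P_n^{(p)}$. Put $P_n=\varprojlim_pP_n^{(p)}$. Inverse limits of towers of finite-dimensional spaces are exact, so
$$H_*F(X)\cong\varprojlim_p\pi_*P^{(p)}\cong\pi_*P.$$

**Step 2: $P\cong\hat O$.** Let $S$ be a local Artin algebra with residue field $\mathbf k$, and put $\mathfrak n=\mathfrak g\otimes\mathfrak m_S$. The dg Lie algebra $\mathfrak g\otimes\bar A_{PL}(B\Gamma_n)$ has finite-dimensional cohomology concentrated in degree 1. Its zeroth Chevalley–Eilenberg cohomology $P_n$ therefore pro-represents its deformation functor [Hi].

Thus local maps $P_n\to S$ correspond to homotopy classes of Maurer–Cartan elements of $\mathfrak n\otimes\bar A_{PL}(B\Gamma_n)$. These are pointed homotopy classes of maps from $B\Gamma_n$ to the Maurer–Cartan space of $\mathfrak n$, which is a $K(\exp\mathfrak n,1)$ [Ge]. So they are the homomorphisms
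$$\Gamma_n\to\exp\mathfrak n=\ker\big(G(S)\to G(\mathbf k)\big).$$
This is the functor pro-represented by $\hat O_n$. The identifications are natural in $\Gamma_n$, so $P\cong\hat O$ as simplicial algebras.

**Step 3: completion.** The algebra $O$ is a realization of smooth algebras of finite type. Hence each $\pi_iO$ is a finitely generated $O_0$-module, by the derived Hilbert basis theorem [Lu, Proposition 7.2.4.31]. By flatness, $O'=\hat O_0\otimes_{O_0}O$ has homotopy algebra $\widehat{\mathrm{HR}}_*(X,G)$. It remains to show that $O'\to\hat O$ is a weak equivalence.

Both sides are derived complete over $\hat O_0$: the first has finitely generated homology, and the second is termwise complete. Both are termwise flat, because $\Gamma_0$ is a free factor of $\Gamma_n$. By the derived Nakayama lemma, we may check the assertion after tensoring with $\mathbf k$.

The map then becomes the completion of $\bar O=O\otimes_{O_0}\mathbf k$ along its augmentation ideal $\mathfrak m$. This simplicial ideal is termwise regular and vanishes in degree 0. Quillen's connectivity theorem [Qu, Theorem 6.12] gives $\pi_i(\mathfrak m^p)=0$ for $i<p$. So $\bar O\to\varprojlim_p\bar O/\mathfrak m^p$ is a weak equivalence. ∎

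## References

- [BFPRW] Yu. Berest, G. Felder, S. Patotski, A. C. Ramadoss, T. Willwacher, *Representation homology, Lie algebra cohomology and derived Harish-Chandra homomorphism*, arXiv:1410.0043.
- [BRY] Yu. Berest, A. C. Ramadoss, W.-K. Yeung, *Representation homology of simply connected spaces*, arXiv:2007.10844.
- [Ch] C.-M. Chang, *Super-Chevalley restriction and relative Lie algebra cohomology over the 2|3 algebra*, arXiv:2604.23549.
- [FGT] S. Fishel, I. Grojnowski, C. Teleman, *The strong Macdonald conjecture and Hodge theory on the loop Grassmannian*, Ann. of Math. 168 (2008).
- [FHT] Y. Félix, S. Halperin, J.-C. Thomas, *Rational Homotopy Theory*, Springer, 2001.
- [Ge] E. Getzler, *Lie theory for nilpotent $L_\infty$-algebras*, Ann. of Math. 170 (2009).
- [GM] W. Goldman, J. Millson, *The deformation theory of representations of fundamental groups of compact Kähler manifolds*, Publ. Math. IHÉS 67 (1988).
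- [Hi] V. Hinich, *DG coalgebras as formal stacks*, J. Pure Appl. Algebra 162 (2001).
- [Kan] D. M. Kan, *A relation between CW-complexes and free c.s.s. groups*, Amer. J. Math. 81 (1959).
- [Kap] M. Kapranov, *Injective resolutions of BG and derived moduli spaces of local systems*, arXiv:alg-geom/9710027.
- [Kh] A. Z. Khan, *Lie algebra cohomology and Seiberg–Witten theory*, arXiv:2611.29713.
- [Ko] B. Kostant, *Lie group representations on polynomial rings*, Amer. J. Math. 85 (1963).
- [Lu] J. Lurie, *Higher Algebra*, 2017.
- [Pr] J. P. Pridham, *Unifying derived deformation theories*, Adv. Math. 224 (2010).
- [Qu] D. Quillen, *On the (co-)homology of commutative rings*, Proc. Sympos. Pure Math. 17 (1970).
- [So] L. Solomon, *Invariants of finite reflection groups*, Nagoya Math. J. 22 (1963).
- [Te] C. Teleman, *Some Hodge theory from Lie algebras*, arXiv:math/0312156.
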